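\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\TCok}{TCok}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\F}{\mathbf{F}}
\newcommand{\GF}{\mathbf{GF}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GP}{\mbox{-}\mathrm{GProj}}
\newcommand{\sGP}{\mbox{-}\underline{\mathrm{GProj}}}
\newcommand{\Gp}{\mbox{-}\mathrm{Gproj}^{<+\infty}}
\newcommand{\sGp}{\mbox{-}\underline{\mathrm{Gproj}}^{<+\infty}}

\begin{document}

\title{Higher-dimensional module factorizations and branched covers}
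\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Chen's theorem, which describes the stable category of Gorenstein projective modules over the quotient of a ring by a regular sequence in terms of cubes of module factorizations. The cubes are graded modules over a branched cover of the ring. The total-cokernel functor is fully faithful because one extension group vanishes, and a preimage of a module is obtained by placing it at a corner of the cube and taking a syzygy. The hypersurface case is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cubes of factorizations}
Let $S$ be a regular local ring and $R=S/(\omega_1,\dots,\omega_n)$ its quotient by a regular sequence. For $n=1$, Eisenbud \cite{Eis} identified the stable category $\underline{\rm MCM}(R)$ of maximal Cohen--Macaulay modules with the stable category of matrix factorizations of $\omega_1$. For larger $n$, there are the factorizations over a non-affine scheme studied in \cite{BW}, and the higher matrix factorizations of \cite{EP}.

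Chen \cite{C25} found a description by commutative cubes $X=(X^\alpha)_{\alpha\in\{0,1\}^n}$ of free $S$-modules, in which the edges parallel to the $i$-th axis are matrix factorizations of $\omega_i$. Write $\zero=(0,\dots,0)$ and $\one=(1,\dots,1)$, and let $\epsilon_1,\dots,\epsilon_n$ be the unit vectors. The \emph{total-cokernel} of $X$ is the $R$-module
\[
\TCok(X)={\rm Coker}\Big(\bigoplus_{i=1}^n X^{\one-\epsilon_i}\longrightarrow X^{\one}\Big).
\]
It gives a stable equivalence once one restricts to the cubes whose $n$ facets through the vertex $\one$ are projective.

\subsection{The main result}
Chen's theorem holds over an arbitrary ring $A$. Let $(\omega_1,\dots,\omega_n)$ be a regular sequence of type $(\sigma_1,\dots,\sigma_n;\xi_{ij})$ in $A$; the setting of \cite{C25} is spelled out in Subsection~\ref{subsec:cubes}. Put $B=A/(\omega_1,\dots,\omega_n)$.

Let $\GF$ be the category of $n$-dimensional factorizations whose components are Gorenstein projective $A$-modules, and $\MF$ the category of those whose components are finitely generated projective. The superscript $\zero$ selects the cubes whose facets through $\one$ are projective objects in the corresponding categories of $(n-1)$-dimensional factorizations. We write $B\GP$ for the category of Gorenstein projective $B$-modules, and $B\Gp$ for the subcategory of finitely generated ones that have finite projective dimension over $A$. An underline indicates the stable category.

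\vskip 5pt
\noindent{\bf Theorem A} (\cite[Theorem~C]{C25}){\bf .} \emph{The functor $\TCok$ induces a triangle equivalence
\[
\underline{\GF}^{\zero}\stackrel{\sim}{\longrightarrow} B\sGP.
\]
If $A$ is left noetherian, it restricts to a triangle equivalence
\[
\underline{\MF}^{\zero}\stackrel{\sim}{\longrightarrow} B\sGp.
\]}

The proof in \cite{C25} is an induction on $n$. Each step passes to a twisted matrix ring, invokes the case $n=1$ from \cite{C24}, and compares the kernels of two functors between stable categories. We treat all $n$ at once and use no result of these two papers. There are three steps.

(i) Cubes are graded modules over a ring $\Lambda$, in which the edge maps become a \emph{central} regular sequence. This removes the twists, and the classical change-of-rings arguments apply.

(ii) For $Y\in\GF$, the kernel of the projection of $Y$ onto its total-cokernel has a filtration whose $i$-th factor has bijective edges in direction $i$. A cube with projective $i$-th facet has no nonsplit extension by such a factor. This gives full faithfulness.

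(iii) Place $M\in B\GP$ at the vertex $\zero$, with zeros elsewhere, and take an $n$-th syzygy of this cube. Its facets through $\one$ are syzygies of zero, hence projective. Its total-cokernel is $M$, up to a projective summand. This gives density.

\vskip 5pt
Several ingredients have predecessors. The ring $\Lambda$ is a twisted multigraded form of Kn\"orrer's double branched cover \cite{Kn}. Branched covers and root stacks are applied to factorizations of a single element in \cite{CDR,LS}. Lerner and Oppermann \cite{LO} study grids of the same kind as our cubes, and compute extension groups one direction at a time. Step (ii) is close in spirit to their method and to the semiorthogonal decompositions of iterated root stacks in \cite{BLS}. The preparatory facts in Sections~\ref{sec:graded} and \ref{sec:change} are variants of known ones, which we credit as they occur and prove in full. Our contribution is the direct argument (ii)--(iii), together with the reduction (i) that makes it available in general.

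Section~\ref{sec:graded} constructs $\Lambda$, and Section~\ref{sec:change} treats the change of rings. Theorem~A is proved in Section~\ref{sec:proof}. The last section returns to complete intersections.

Rings are unital and modules are left modules. An acyclic complex of projective modules is \emph{totally acyclic} if $\Ext^1(Z,P)=0$ for each of its cycle modules $Z$ and each projective $P$. The cycle modules of such complexes are the \emph{Gorenstein projective} modules. The same definitions apply to graded modules. We use two standard facts.
\begin{itemize}
\item Over any ring, Gorenstein projective modules are closed under extensions, direct summands and kernels of epimorphisms, and those of finite projective dimension are projective \cite[Section~2]{Holm}.
\item The stable category of a Frobenius exact category is triangulated, and an exact functor between such categories that preserves projective objects induces a triangle functor \cite[I.2]{Hap}.
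\end{itemize}

\section{Factorizations as graded modules}\label{sec:graded}

In this section, we identify factorizations with graded modules, and $\GF$ with the Gorenstein projective ones.

\subsection{The setting}\label{subsec:cubes}
Fix elements $\omega_i\in A$, automorphisms $\sigma_i$ of $A$, and units $\xi_{ij}\in A$ for $1\le i<j\le n$, such that for all $a\in A$
\begin{equation}\label{eq:type}
\begin{gathered}
\omega_i a=\sigma_i(a)\omega_i,\qquad \sigma_i\sigma_j(a)=\xi_{ij}\,\sigma_j\sigma_i(a)\,\xi_{ij}^{-1},\\
\sigma_i(\omega_i)=\omega_i,\qquad \sigma_i(\omega_j)=\xi_{ij}\omega_j,\qquad \sigma_j(\omega_i)=\xi_{ij}^{-1}\omega_i.
\end{gathered}
\end{equation}
The sequence is \emph{regular of type} $(\sigma_1,\dots,\sigma_n;\xi_{ij})$ if, in addition, each $\omega_i$ is a non-zero-divisor in $A/(\omega_1,\dots,\omega_{i-1})$. Regularity is not needed until Section~\ref{sec:change}.

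An \emph{$n$-dimensional factorization}, or a \emph{cube}, consists of $A$-modules $X^\alpha$ for $\alpha\in\{0,1\}^n$, and additive maps
\[
u_i\colon X^\alpha\longrightarrow X^{\alpha+\epsilon_i},\qquad v_i\colon X^{\alpha+\epsilon_i}\longrightarrow X^\alpha\qquad(\alpha_i=0).
\]
Here $u_i$ is $A$-linear, $v_i(ax)=\sigma_i(a)v_i(x)$, and the following relations hold wherever they make sense:
\begin{equation}\label{eq:cube}
\begin{gathered}
u_iv_i=\omega_i,\qquad v_iu_i=\omega_i,\qquad v_iv_j=\xi_{ij}v_jv_i\quad(i<j),\\
u_iu_j=u_ju_i,\qquad u_iv_j=v_ju_i\quad(i\ne j).
\end{gathered}
\end{equation}
Elements of $A$ stand for left multiplications. Morphisms are families of $A$-linear maps commuting with all $u_i$ and $v_i$. This is the abelian category $\F=\F(A;\omega_1,\dots,\omega_n)$ of \cite{C25}, with maps into twisted modules written as semilinear maps.

\begin{rem}\label{rem:hex}
For $i<j<k$, the construction of $\F$ in \cite[Section~8]{C25} requires the identity
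\begin{equation}\label{eq:hex}
\xi_{ij}\,\sigma_j(\xi_{ik})\,\xi_{jk}=\sigma_i(\xi_{jk})\,\xi_{ik}\,\sigma_k(\xi_{ij}),
\end{equation}
although it is not displayed there. Indeed, that construction uses $\xi_{ij}$ as an isomorphism between the two iterated twists, by $\sigma_i$ and $\sigma_j$, of any $\omega_k$-factorization $(u,v)$. In these twists, $v$ is replaced by $\sigma_j(\xi_{ik})\xi_{jk}v$ and by $\sigma_i(\xi_{jk})\xi_{ik}v$. Multiplication by $\xi_{ij}$ intertwines the two maps exactly when the two sides of \eqref{eq:hex} agree on the image of $v$. Taking $v=\sigma_k\colon A\to A$ and $u(a)=a\omega_k$ gives \eqref{eq:hex}.

Thus \eqref{eq:hex} is part of the setting of \cite{C25}, and we assume it throughout. It is vacuous for $n\le2$. It follows from \eqref{eq:type} when the $\omega_i$ are non-zero-divisors in $A$, as one sees by reversing the product $\omega_i\omega_j\omega_k$ in two ways.
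\end{rem}

\subsection{The branched cover}
Let $\widetilde A=\bigoplus_{m\in\Z^n}At^m$, where $t^m=t_1^{m_1}\cdots t_n^{m_n}$, be the iterated skew Laurent extension with relations
\[
t_ia=\sigma_i(a)t_i,\qquad t_it_j=\xi_{ij}t_jt_i\quad(i<j).
\]
To adjoin $t_k$, one extends $\sigma_k$ by $t_i\mapsto\xi_{ik}^{-1}t_i$ for $i<k$. This respects the first relation by \eqref{eq:type} and the second by \eqref{eq:hex}. It is an automorphism, since it maps each summand $At^m$ bijectively to itself.

The elements $z_i=t_i^{-1}\omega_i$ are central in $\widetilde A$. They commute with $A$ by \eqref{eq:type}. They commute with $t_j$ because conjugation by $t_j$ multiplies $t_i$ and $\omega_i$ on the left by the same unit. Using central variables $y_i$, we define
\[
\Lambda=\widetilde A[y_1,\dots,y_n]/(y_1^2-z_1,\dots,y_n^2-z_n).
\]
We grade $\Lambda$ by $\Z^n$, with $A$ in degree $\zero$, $\deg y_i=\epsilon_i$ and $\deg t_i=-2\epsilon_i$. For $\alpha\in\{0,1\}^n$ and $m\in\Z^n$, the component $\Lambda^{\alpha-2m}$ is free over $A$ on each side, with basis $t^my^\alpha$. All modules over $\Lambda$ and its quotients are graded, and morphisms preserve degrees. Shifts are given by $X(\gamma)^\delta=X^{\gamma+\delta}$.

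\begin{prop}\label{prop:graded}
The functor $X\mapsto(X^\alpha;\,u_i=y_i,\,v_i=t_iy_i)_{\alpha\in\{0,1\}^n}$ is an equivalence from the category of $\Lambda$-modules to $\F$.
\end{prop}

\begin{proof}
The relations \eqref{eq:cube} follow from $t_iy_i^2=\omega_i$ and the centrality of the $y_i$. Conversely, given a cube, define $\widetilde A$-linear operators on $\bigoplus_\alpha\widetilde A\otimes_AX^\alpha$ by
\[
y_i(r\otimes x)=\begin{cases} r\otimes u_ix&\text{if }\alpha_i=0,\\ rt_i^{-1}\otimes v_ix&\text{if }\alpha_i=1,\end{cases}\qquad x\in X^\alpha.
\]
They are well defined since $at_i^{-1}=t_i^{-1}\sigma_i(a)$. By \eqref{eq:cube} we have $y_i^2=z_i$ and $y_iy_j=y_jy_i$; when $\alpha_i=\alpha_j=1$, use $t_j^{-1}t_i^{-1}\xi_{ij}=t_i^{-1}t_j^{-1}$. We obtain a $\Lambda$-module with the given cube. Finally, for any $\Lambda$-module $X$, the action map $\bigoplus_\alpha\widetilde A\otimes_AX^\alpha\to X$ is $\Lambda$-linear, and it is bijective because the $t_i$ are invertible.
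\end{proof}

From now on we identify cubes with $\Lambda$-modules. Projective cubes have projective components, and a cube is finitely generated if and only if its $2^n$ components are.

Let $X|_i$ be the \emph{facet} of $X$ formed by the vertices with $\alpha_i=1$. It is a factorization for the data with the index $i$ deleted. As a module, it is $\bigoplus_{\gamma_i=1}X^\gamma$ over the corresponding ring $\Lambda_i=\bigoplus_{\gamma_i=0}\Lambda^\gamma$. For each $c\in\Z$, the $\Lambda_i$-module $\bigoplus_{\gamma_i=c}\Lambda^\gamma$ is free of rank one. Hence \emph{the facets of a projective cube are projective}.

The first assertion below is the usual adjunction for trivial factorizations; compare \cite[Lemma~2.2]{C25} and \cite[Section~3]{LO}.

\begin{lem}\label{lem:extend}
Let $Z$ be a cube in which, for some fixed $i$, all the maps $u_i$ are bijective. Then the restriction $\Hom(W,Z)\to\Hom(W|_i,Z|_i)$ is bijective for every cube $W$. Consequently, $\Ext^1_\Lambda(X,Z)=0$ whenever $X|_i$ is projective.
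\end{lem}

\begin{proof}
The only possible extension of $g\colon W|_i\to Z|_i$ is given by $g^\alpha=u_i^{-1}g^{\alpha+\epsilon_i}u_i$ for $\alpha_i=0$. It commutes with $u_j$ and $v_j$ for $j\ne i$, because $u_i$ does. It commutes with $v_i$, because $u_igv_i=gu_iv_i=\omega_ig=u_iv_ig$.

If $X|_i$ is projective, an exact sequence $0\to Z\to W\to X\to0$ splits on the $i$-th facet. A retraction $W|_i\to Z|_i$ extends to a morphism $W\to Z$, which is a retraction by the uniqueness of extensions.
\end{proof}

\subsection{Gorenstein projective components}
The next result is an instance of a general property of Frobenius functors \cite[Theorem~3.2]{CR}.

\begin{prop}\label{prop:GP}
A cube is a Gorenstein projective $\Lambda$-module if and only if it lies in $\GF$.
\end{prop}

\begin{proof}
For an $A$-module $N$, the cube $\Lambda\otimes_AN$ has $N$ at each vertex and all $u_i$ equal to the identity. Applying Lemma~\ref{lem:extend} in each direction gives $\Hom(X,\Lambda\otimes_AN)=\Hom_A(X^\one,N)$. Put $\theta_\alpha(N)=(\Lambda\otimes_AN)(\one-\alpha)$. After a shift, we find that taking the component at $\alpha$ is a bijection
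\begin{equation}\label{eq:adj}
\Hom(X,\theta_\alpha(N))\simeq\Hom_A(X^\alpha,N).
\end{equation}
Since $\Lambda(\gamma)\simeq\Lambda(\gamma+2m)$, the projective cubes are the summands of the cubes $\bigoplus_\alpha\theta_\alpha(P_\alpha)$ with each $P_\alpha$ projective. By \eqref{eq:adj}, a complex $T$ of projective cubes is therefore totally acyclic if and only if every complex $T^\alpha$ is. This proves the ``only if'' part.

Let $X\in\GF$. The kernel of an epimorphism from a projective cube onto $X$ lies in $\GF$. In the other direction, embed each $X^\alpha$ in a projective module $P_\alpha$ with Gorenstein projective cokernel. By \eqref{eq:adj} we get a morphism
\begin{equation}\label{eq:embed}
X\longrightarrow\bigoplus_\alpha\theta_\alpha(P_\alpha).
\end{equation}
At $\alpha$, it is a map $X^\alpha\to P_\alpha\oplus P'$ with $P'$ projective, whose first entry is the chosen embedding. So it is injective, and its cokernel is an extension of $P_\alpha/X^\alpha$ by $P'$. Thus the cokernel of \eqref{eq:embed} lies in $\GF$.

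Iterating both constructions, we exhibit $X$ as a cycle module of an acyclic complex $T$ of projective cubes, all of whose cycle modules lie in $\GF$. Each $T^\alpha$ is then totally acyclic, and hence so is $T$.
\end{proof}

It follows that $\GF$ is a Frobenius category whose projective objects are the projective cubes. This applies to facets as well, since we have not used regularity. Hence
\[
\GF^\zero=\{X\in\GF\mid X|_i\text{ is a projective }\Lambda_i\text{-module for all }i\}.
\]
This subcategory is closed under extensions and contains the projective cubes. Let $0\to X\to P\to X'\to0$ be exact in $\GF$, with $P$ projective. Its $i$-th facet splits as soon as $X|_i$ or $X'|_i$ is projective, because $X'|_i$ is Gorenstein projective. So $X\in\GF^\zero$ if and only if $X'\in\GF^\zero$, and $\GF^\zero$ is Frobenius with the same projective objects.

For $X\in\MF$ we may take $P_\alpha=X^\alpha$ in \eqref{eq:embed}. The same reasoning then shows that $\MF$ and $\MF^\zero=\MF\cap\GF^\zero$ are Frobenius, and that their projective objects are the finitely generated projective cubes.

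\section{Change of rings}\label{sec:change}

In this section, we express the total-cokernel as reduction modulo a central regular sequence. From here on, $(\omega_1,\dots,\omega_n)$ is regular.

Put $J_i=(y_1,\dots,y_i)$, $J_0=0$, $J=J_n$ and $\bar\Lambda=\Lambda/J$. We say that $y$ is \emph{regular} on $X$ if each $y_i$ acts injectively on $X/J_{i-1}X$. The module $\Lambda/J_{i-1}$ is free over
\[
\widetilde A/(z_1,\dots,z_{i-1})=\bigoplus_m\big(A/(\omega_1,\dots,\omega_{i-1})\big)t^m,
\]
so $y_i^2=t_i^{-1}\omega_i$ acts injectively on it. Thus $y$ is regular on $\Lambda$, and on every projective cube $P$. The Koszul complex on $y$ is then a projective resolution of $P/JP$ of length $n$.

A $\bar\Lambda$-module is a cube with all $u_i$ and $v_i$ zero, that is, a family of $2^n$ modules over $B$. It is projective, or Gorenstein projective, exactly when these $B$-modules are. Write $\iota_\alpha M$ for the cube with the $B$-module $M$ at $\alpha$ and zero elsewhere. Then
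\[
\TCok(X)=(X/JX)^\one,
\]
and $\TCok$ is left adjoint to $\iota_\one$. In particular, it is right exact and preserves projectives. Its left derived functors are $\Tor_j^\Lambda(\bar\Lambda,X)^\one$. They are computed by the degree $\one$ part of the Koszul complex of $X$, which is
\begin{equation}\label{eq:tot}
\Tot(X)\colon\quad 0\to X^\zero\to\bigoplus_iX^{\epsilon_i}\to\cdots\to\bigoplus_iX^{\one-\epsilon_i}\to X^\one\to0.
\end{equation}
Here $X^\zero$ is in homological degree $n$, and the differentials have entries $\pm u_i$.

The following is a graded form of well-known change-of-rings results; see \cite{AB,BM} and \cite[Section~2]{C24}.

\begin{prop}\label{prop:change}
{\rm(1)} If $X$ is Gorenstein projective over $\Lambda$, then $y$ is regular on $X$, and $X/JX$ is Gorenstein projective over $\bar\Lambda$.

{\rm(2)} If $N$ is Gorenstein projective over $\bar\Lambda$, then every $n$-th syzygy of $N$ over $\Lambda$ is Gorenstein projective.
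\end{prop}

\begin{proof}
(1) Write $X={\rm Coker}(T_1\to T_0)$ with $T$ totally acyclic. The exact sequences
\[
0\longrightarrow(T/J_{i-1}T)(-\epsilon_i)\stackrel{y_i}{\longrightarrow}T/J_{i-1}T\longrightarrow T/J_iT\longrightarrow0
\]
show that all the complexes $T/J_iT$ are acyclic. Hence $X/J_{i-1}X$ embeds in $T_{-1}/J_{i-1}T_{-1}$, on which $y_i$ is injective. A projective $\bar\Lambda$-module $Q$ has finite projective dimension over $\Lambda$, so $\Hom_{\bar\Lambda}(T/JT,Q)=\Hom_\Lambda(T,Q)$ is acyclic. Thus $T/JT$ is totally acyclic.

(2) Choose exact sequences $0\to N_{j+1}\to Q_j\to N_j\to0$ for $j\in\Z$, with $N_0=N$, each $Q_j$ projective and each $N_j$ Gorenstein projective over $\bar\Lambda$. Fix any projective $\Lambda$-resolutions of the $N_j$, with $n$-th syzygies $\Omega^nN_j$. The horseshoe lemma gives exact sequences
\[
0\longrightarrow\Omega^nN_{j+1}\longrightarrow P_j\longrightarrow\Omega^nN_j\longrightarrow0.
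\]
Here $P_j$ is an $n$-th syzygy of $Q_j$, hence projective. These sequences splice to an acyclic complex, and it remains to see that it is totally acyclic.

We use the argument of Rees \cite{Rees}. Let $P$ be a projective $\Lambda$-module. By the self-duality of the Koszul complex, the graded derived Hom complex $\mathbf R\mathcal{H}om_\Lambda(\bar\Lambda,P)$ has cohomology only in degree $n$, where it is the projective $\bar\Lambda$-module $(P/JP)(\one)$. The adjunction $\mathbf R\!\Hom_\Lambda(N_j,P)\simeq\mathbf R\!\Hom_{\bar\Lambda}(N_j,\mathbf R\mathcal{H}om_\Lambda(\bar\Lambda,P))$ now gives
\[
\Ext^1_\Lambda(\Omega^nN_j,P)=\Ext_\Lambda^{n+1}(N_j,P)\simeq\Ext^1_{\bar\Lambda}(N_j,(P/JP)(\one))=0.\qedhere
\]
\end{proof}

By (1), for $X\in\GF$ the complex $\Tot(X)$ is a resolution of $\TCok(X)$, and this $B$-module is Gorenstein projective. So $\TCok\colon\GF\to B\GP$ is exact, and it induces a triangle functor $\underline{\GF}^\zero\to B\sGP$.

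\section{The equivalence}\label{sec:proof}

In this section, we prove Theorem~A. For a cube $Y$, let $K(Y)$ be the kernel of the canonical epimorphism $Y\to\iota_\one\TCok(Y)$.

\begin{lem}\label{lem:key}
If $X\in\GF^\zero$ and $Y\in\GF$, then $\Ext^1_\Lambda(X,K(Y))=0$.
\end{lem}

\begin{proof}
For $0\le i\le n$, set
\[
K_i^\alpha=\begin{cases}(J_iY)^\alpha&\text{if }\alpha_1=\dots=\alpha_i=1,\\ Y^\alpha&\text{otherwise.}\end{cases}
\]
This is a subcube of $Y$. Indeed, for $j\le i$ the maps $u_j$ and $v_j$ take values in $J_iY$, while for $j>i$ they preserve $J_iY$ and do not change $\alpha_1,\dots,\alpha_i$. We obtain a filtration
\[
0=K_0\subseteq K_1\subseteq\dots\subseteq K_n=K(Y).
\]
Consider the edge of $K_i/K_{i-1}$ from $\alpha$ to $\alpha+\epsilon_i$. Both ends vanish unless $\alpha_1=\dots=\alpha_{i-1}=1$. In that case, with $\bar Y=Y/J_{i-1}Y$, the map $u_i$ is
\[
y_i\colon\bar Y^\alpha\longrightarrow y_i\bar Y^\alpha,
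\]
which is bijective by Proposition~\ref{prop:change}(1). Since $X|_i$ is projective, Lemma~\ref{lem:extend} gives $\Ext^1_\Lambda(X,K_i/K_{i-1})=0$ for every $i$, and the result follows.
\end{proof}

\begin{prop}\label{prop:ff}
Let $X\in\GF^\zero$ and $Y\in\GF$. Every homomorphism $\TCok(X)\to\TCok(Y)$ has the form $\TCok(f)$ with $f\colon X\to Y$. If $\TCok(f)$ factors through a projective $B$-module, then $f$ factors through a projective cube.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:key}, the map
\[
\Hom(X,Y)\longrightarrow\Hom(X,\iota_\one\TCok(Y))=\Hom_B(\TCok(X),\TCok(Y))
\]
is surjective, and its kernel is $\Hom(X,K(Y))$.

Suppose that $\TCok(f)$ factors through a projective module. Take an epimorphism $p\colon P\to Y$ with $P$ projective. Then $\TCok(f)$ factors through the epimorphism $\TCok(p)$. By the first assertion, $\TCok(f)=\TCok(ph)$ for some $h\colon X\to P$. So $f-ph$ maps $X$ into $K(Y)$. Choose an exact sequence $0\to X\to P'\to X'\to0$ in $\GF^\zero$ with $P'$ projective. Since $\Ext^1_\Lambda(X',K(Y))=0$, the morphism $f-ph$ extends to $P'$. Thus $f$ factors through $P\oplus P'$.
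\end{proof}

\begin{prop}\label{prop:dense}
Let $M\in B\GP$, and take an exact sequence of cubes
\begin{equation}\label{eq:syz}
0\longrightarrow X\longrightarrow P_{n-1}\longrightarrow\cdots\longrightarrow P_0\longrightarrow\iota_\zero M\longrightarrow0
\end{equation}
with each $P_j$ projective. Then $X\in\GF^\zero$, and $\TCok(X)\simeq M\oplus Q$ for a projective $B$-module $Q$.
\end{prop}

\begin{proof}
By Propositions~\ref{prop:change}(2) and \ref{prop:GP}, we have $X\in\GF$. Since $(\iota_\zero M)|_i=0$, the sequence
\[
0\longrightarrow X|_i\longrightarrow P_{n-1}|_i\longrightarrow\cdots\longrightarrow P_0|_i\longrightarrow0
\]
is exact. As the $P_j|_i$ are projective, it splits, and $X|_i$ is projective. Hence $X\in\GF^\zero$.

The complex $\Tot(\iota_\zero M)$ in \eqref{eq:tot} is just $M$, placed in degree $n$. So the $j$-th left derived functor of $\TCok$ sends $\iota_\zero M$ to $M$ for $j=n$, and to zero for $j\ne n$. Computing these functors from \eqref{eq:syz} instead, we get an exact sequence
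\[
0\to M\to\TCok(X)\to\TCok(P_{n-1})\to\cdots\to\TCok(P_0)\to0.
\]
The modules $\TCok(P_j)$ are projective, so this sequence splits too.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The triangle functor $\TCok\colon\underline{\GF}^\zero\to B\sGP$ is fully faithful by Proposition~\ref{prop:ff}, and dense by Proposition~\ref{prop:dense}.

Let $A$ be left noetherian. A morphism that factors through a projective object factors through any epimorphism onto its target. So $\underline{\MF}^\zero$ and $B\sGp$ are full subcategories of the two stable categories above. For $X\in\MF^\zero$, the resolution $\Tot(X)$ shows that $\TCok(X)\in B\Gp$.

Conversely, let $M\in B\Gp$. We can choose all the terms of \eqref{eq:syz} finitely generated. Each $X^\alpha$ is a syzygy of $M$ or of zero over $A$, so it has finite projective dimension. Being Gorenstein projective, it is projective. Thus $X\in\MF^\zero$, and $\TCok(X)$ is stably isomorphic to $M$. This proves the second equivalence.
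\end{proof}

\section{Complete intersections}

In this section, we recover the remaining consequences drawn in \cite{C25}. None of this is needed for Theorem~A.

\begin{rem}\label{rem:exact}
The summand $Q$ in Proposition~\ref{prop:dense} can be removed. Note that $\TCok(\Lambda(-\alpha))$ is $B$ for $\alpha=\one$, and zero for the other vertices. Choose the $P_j$ free, so that $Q$ is stably free. After adding a free cube to $X$, we may assume that $Q=\TCok(P)$ with $P$ free.

By Proposition~\ref{prop:ff}, the projection $M\oplus Q\to Q$ lifts to $f\colon X\to P$. The cokernel of $f$ has zero total-cokernel, so it is generated at the vertices other than $\one$. Hence $f$ extends to an epimorphism $X\oplus P'\to P$, with $P'$ free and $\TCok(P')=0$. This epimorphism splits. Its kernel lies in $\GF^\zero$ and has total-cokernel $M$. If $A$ is left noetherian and $M\in B\Gp$, the whole construction can be carried out in $\MF^\zero$.
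\end{rem}

Let $A=S$ be regular local and $R=S/(\omega_1,\dots,\omega_n)$, with all $\sigma_i$ and $\xi_{ij}$ trivial. Then
\[
\Lambda=S[t_1^{\pm1},\dots,t_n^{\pm1},y_1,\dots,y_n]/(t_1y_1^2-\omega_1,\dots,t_ny_n^2-\omega_n),
\]
so the proof involves only commutative rings. Since $R$ is Gorenstein and $S$ has finite global dimension, $R\Gp={\rm MCM}(R)$ by \cite{AB}. Theorem~A gives $\underline{\MF}^\zero\simeq\underline{\rm MCM}(R)$, and by Remark~\ref{rem:exact} every maximal Cohen--Macaulay module is a total-cokernel. These are Theorem~B and Proposition~A of \cite{C25}.

Finally, let $A$ be a quantum polynomial algebra over a field, and let $\omega_i=x_i^{l_i}$ be positive powers of its variables. The $\xi_{ij}$ are scalars, so \eqref{eq:hex} is evident. The quantum complete intersection $B$ is finite dimensional and selfinjective, and $A$ is noetherian of finite global dimension. Theorem~A therefore identifies $\underline{\MF}^\zero$ with the stable category of all finite dimensional $B$-modules.

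\end{document}
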